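\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{agreement}[theorem]{Agreement}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Variance stopping with killed diffusions]{Optimal variance stopping with killed diffusions and the sharp gain from randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the variance of a stopped linear diffusion with arbitrary state dependent killing. Without killing, Gad and Matom\"aki showed that a mixture of two exit times is optimal under a growth condition. We extend their theorem to both killed problems that they left open, with two exit times that share a boundary, and we determine when the values are finite. We then prove that single exit times always yield at least one half of the value, and that one half is the best possible constant. For unkilled diffusions we remove the growth condition and give necessary and sufficient conditions for the existence of an optimal stopping time and for the optimality of an exit time. Three examples accompany the results.
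\end{abstract}
\maketitle

\section{Introduction}

When the expected reward from a stopped linear diffusion $X$ is maximized, nothing is lost by considering only exit times from intervals. This is no longer so for the \emph{variance problem}
\begin{equation}\label{eq prob}
\sup_{\tau}\Var_x\{X_\tau\},
\end{equation}
where $\tau$ runs over randomized stopping times. The main theorem of Gad and Matom\"aki \cite[Section 3]{GM} states that a mixture of two exit times solves \eqref{eq prob}, provided that $X$ is unkilled and transient and that $z^2\p_x(\tau_z<\infty)$ vanishes at infinite end points. They also show that a single exit time may fail to be optimal. In \cite[Subsection 6.3]{GM} they pose two versions of \eqref{eq prob} with a constant killing rate and indicate how their method might apply, but leave these problems unsolved.

We have two main results. The first extends the theorem of \cite{GM} to both killed problems, for killing by any continuous additive functional. The two exit times can be taken to have a common boundary, and the coin that chooses between them can be replaced by a simple rule based on the path. We also obtain an exact criterion for the value to be finite.

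The second result says how much the mixing is worth. For every diffusion in our setting, every killing and every starting point, the value is at most \emph{twice} the supremum over exit times. The constant $2$ cannot be lowered, even within the class studied in \cite{GM}. Without killing, and in the first killed problem, the same bound holds when the square in the variance is replaced by a general convex loss.

In addition, we complete the unkilled case. The sufficient conditions in the three parts of \cite[Theorem 3.1]{GM} are replaced by necessary and sufficient ones, which hold whenever the process is transient and the value is finite. This includes the critical case, in which $z^2\p_x(\tau_z<\infty)$ is bounded but does not vanish. There an optimal stopping time may exist for some starting points and not for others. For killed diffusions our condition for existence is only sufficient; the other statements need no such condition.

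Problem \eqref{eq prob} was introduced by Pedersen \cite{Ped}, who proved a verification theorem and solved several examples. Further explicit solutions are in \cite{Buo,GP}, and equilibrium solutions, a different notion from the static optimality used here, are studied in \cite{CL}. Like Xu and Zhou \cite{XZ}, we optimize over stopped laws. By this method Henderson, Hobson and Zeng \cite{HHZ} showed that general mixtures of exit times suffice for any criterion depending only on the law of the stopped diffusion; they exclude discounting. The reduction to three atoms is an idea of Ankirchner, Kazi-Tani, Klein and Kruse \cite{AKKK}, who used it for stopping under a constraint on $\E\tau$ and obtained rules made of two consecutive exit times. Our replacement for the coin is a rule of this kind; compare \cite{AK,AY}. The ratio $(z^2-2cz)/S(z)$ used in the unkilled case is taken from \cite{GM} and belongs to the method of Beibel and Lerche \cite{BL}. We know of no earlier bound for the gain from mixing in \eqref{eq prob}.

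Section \ref{sec setting} formulates the problems and Section \ref{sec results} states the results. They are proved in Sections \ref{sec proof} and \ref{sec proof2}. Section \ref{sec special} concerns recurrence and reflection, and Section \ref{sec examples} contains the examples.

\section{Setting and problem formulation}\label{sec setting}

\begin{agreement}\label{agr}
Let $X$ be a regular linear diffusion without killing on $\I=(\alpha,\beta)$, $-\infty\le\alpha<\beta\le\infty$, with scale function $S$. We follow it up to its exit time $T\le\infty$ from $\I$, so there is no reflection. Let $A$ be a continuous non-decreasing additive functional of $X$, finite on $[0,T)$, and put $A_T=\lim_{t\uparrow T}A_t$. Let $\mathbf e$ be unit exponential and $U$ uniform on $[0,1]$, with $X,\mathbf e,U$ independent. The killing time is
\[\zeta=\inf\{t<T\mid A_t>\mathbf e\},\qquad \inf\emptyset=\infty.\]
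The starting point $x\in\I$ is fixed.
\end{agreement}

The unkilled case is $A\equiv0$, and a constant killing rate is $A_t=\lambda t$. Let $\T$ be the class of stopping times $\tau\le T$ of the filtration generated by $X$ and $U$ for which
$Y_\tau:=\lim_{t\uparrow T}X_{t\wedge\tau\wedge\zeta}$
exists and is finite almost surely. For $\tau\in\T$ put
\[\mu^1_\tau(dz)=\p_x(Y_\tau\in dz,\ \tau\le\zeta),\qquad \mu^2_\tau(dz)=\p_x(Y_\tau\in dz).\]
For a finite measure $\mu$ we write $\mu(g)=\int g\,d\mu$ and
\begin{equation}\label{eq var}
\Var(\mu)=\inf_{c\in\R}\int(z-c)^2\mu(dz)=\frac1{2\mu(\R)}\iint(y-z)^2\mu(dy)\mu(dz),
\end{equation}
with $\Var(0)=0$. This is non-decreasing in $\mu$. Our problems are
\[V_i(x)=\sup_{\tau\in\T}\Var(\mu^i_\tau),\qquad i=1,2,\]
that is,
\[V_1(x)=\sup_\tau\inf_c\E_x\{e^{-A_\tau}(X_\tau-c)^2\},\qquad V_2(x)=\sup_\tau\Var_x\{X_{\tau\wedge\zeta}\}.\]
For $A_t=\lambda t$ these are the two problems of \cite[Subsection 6.3]{GM}. For $A\equiv0$ both are \eqref{eq prob}, and we drop the index $i$.

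Let $\tau_z$ be the hitting time of $z$. For $(a,b)\in Q:=[\alpha,x]\times[x,\beta]$, let $\tau_{(a,b)}$ be the exit time from the interval $(a,b)$; it is $0$ if $a=x$ or $b=x$. We write $Y_{a,b}$ and $\mu^i_{a,b}$ for the corresponding variable and measures. The value of the exit times is
\[W_i(x)=\sup\{\Var(\mu^i_{a,b})\mid \alpha<a\le x\le b<\beta\}.\]

\begin{definition}\label{def rules}
Let $\alpha\le a\le x\le b_1\le b_2\le\beta$.
\begin{enumerate}[(A)]
\item A \emph{three-level mixture} equals $\tau_{(a,b_1)}$ on $\{U<p\}$ and $\tau_{(a,b_2)}$ on $\{U\ge p\}$, where $p\in[0,1]$.
\item A \emph{return rule} is an exit time, or a stopping time
\[\sigma_d=\tau_{(a,b_2)}\wedge\inf\{t\ge\tau_d\mid X_t=b_1\},\qquad b_1\le d<b_2.\]
\end{enumerate}
The same names are used for the mirror images of these rules, which have two lower levels and one upper level.
\end{definition}

Return rules do not use $U$.

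\subsection{Hitting probabilities}\label{subsec hit}

We use some standard properties of regular diffusions; see \cite[Chapter II]{BS}. The process leaves every compact subinterval of $\I$ before $T$, and if it is transient it converges to an end point as $t\uparrow T$. From an interior point it enters both sides immediately. Hence $\tau_{(a_n,b_n)}\to\tau_{(a,b)}$ almost surely whenever $(a_n,b_n)\to(a,b)$ in $Q$. Also $\{\tau\le\zeta\}=\{A_\tau\le\mathbf e\}$ and $\p_x(A_\tau=\mathbf e)=0$. So if stopping times converge almost surely, then so do the indicators of survival up to them.

For $y,z\in\I$, and for $w\in[\alpha,\beta]\setminus\{z\}$ such that $y$ lies between $w$ and $z$, let
\[H(y,z)=\p_y(\tau_z<\zeta),\qquad H_w(y,z)=\p_y(\tau_z<\tau_w\wedge\zeta).\]
These are continuous in each variable. They are positive, except that $H_w(w,z)=0$, and $H_w=H$ if $w$ is an end point of $\I$. Moreover $H(y,z)=H(y,y')H(y',z)$ for $y'$ between $y$ and $z$. We set
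\[\pi(z)=H(x,z).\]
Define $\psi(z)=H(z,x)$ and $\varphi(z)=1/\pi(z)$ for $z\le x$, and $\psi(z)=1/\pi(z)$ and $\varphi(z)=H(z,x)$ for $z\ge x$. Then
\begin{equation}\label{eq psi}
1/\pi\le\psi+\varphi\quad\text{on }\I.
\end{equation}
Fix $a_n\downarrow\alpha$ and $b_n\uparrow\beta$ with $\alpha<a_n<x<b_n<\beta$, and let $\rho_n=\tau_{(a_n,b_n)}$, so that $\rho_n\uparrow T$.

\begin{lemma}\label{lemma trunc}
Let $\tau\in\T$. Then $\mu^i_{\tau\wedge\rho_n}\to\mu^i_\tau$ weakly,
\[\Var(\mu^i_\tau)\le\liminf_n\Var(\mu^i_{\tau\wedge\rho_n}),\qquad\text{and}\qquad \mu^1_{\tau\wedge\rho_n}(\psi)=\mu^1_{\tau\wedge\rho_n}(\varphi)=1.\]
\end{lemma}

\begin{proof}
The stopped positions and the survival indicators converge almost surely. This gives the weak convergence, and the inequality follows from the double integral in \eqref{eq var}. The strong Markov property at $\tau\wedge\rho_n$ gives $H(x,b_n)=\mu^1_{\tau\wedge\rho_n}(H(\cdot,b_n))$, and $\psi=H(\cdot,b_n)/H(x,b_n)$ on $(\alpha,b_n]$. The argument for $\varphi$ is symmetric.
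\end{proof}

\subsection{An assumption for attaining the value}

The following is needed only for the existence of an optimal stopping time.

\begin{assumption}\label{ass}
Either $X$ is transient or $\zeta<\infty$ almost surely. Furthermore, $z^2\pi(z)\to0$ as $z$ tends to an infinite end point of $\I$.
\end{assumption}

For $A\equiv0$ this covers Cases (I)--(III) of \cite{GM}. Under Assumption \ref{ass}, $X_{t\wedge\zeta}$ converges as $t\uparrow T$. The limit is finite, because $\pi$ vanishes at infinite end points. Thus every stopping time $\tau\le T$ then belongs to $\T$.

\section{Results}\label{sec results}

\subsection{The solution with general killing}

\begin{theorem}\label{theo main}
Let $X$ and $A$ be as in Agreement \ref{agr}, and let $i\in\{1,2\}$.
\begin{enumerate}[(A)]
\item $V_1(x)<\infty$ if and only if $\sup_{z\in\I}z^2\pi(z)<\infty$. Further, $V_2(x)<\infty$ if and only if this holds and $\E_x\{X_\zeta^2;\zeta<\infty\}<\infty$.
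\item $V_i(x)$ is the supremum of $\Var(\mu^i_\tau)$ over three-level mixtures with levels in $\I$.
\item If $V_i(x)<\infty$ and Assumption \ref{ass} holds, then some three-level mixture is optimal, and so is some return rule.
\end{enumerate}
\end{theorem}

\subsection{The gain from randomization}

Let $\ell:\R\to[0,\infty)$ be convex and vanish exactly at $0$, and put $D(\mu)=\inf_c\int\ell(z-c)\mu(dz)$. Define $V_1^\ell$ and $W_1^\ell$ like $V_1$ and $W_1$, with $D$ in place of $\Var$, and let
\[K^\ell(x)=\inf_{c\in\R}\sup_{z\in\I}\pi(z)\ell(z-c).\]

\begin{theorem}\label{theo two}
Let $X$ and $A$ be as in Agreement \ref{agr}. The values below may be infinite.
\begin{enumerate}[(A)]
\item For $i=1,2$,
\[W_i(x)\le V_i(x)\le2W_i(x).\]
\item For every $\ell$ as above,
\[K^\ell(x)\le W_1^\ell(x)\le V_1^\ell(x)\le2K^\ell(x).\]
\item For every $\varepsilon>0$ there are an unkilled diffusion on $(0,\infty)$ with smooth coefficients, belonging to Case (I) of \cite{GM}, and a point $x$ such that $V(x)>(2-\varepsilon)W(x)$.
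\end{enumerate}
\end{theorem}

By part (B), the one-sided hitting probabilities determine $V_1^\ell(x)$ up to a factor of two through an explicit formula.

\subsection{Unkilled diffusions without a growth condition}\label{subsec unkilled}

Let $A\equiv0$, let $X$ be transient, and let $V(x)<\infty$. At least one end point has finite scale. Such an end point is finite by Theorem \ref{theo main}(A), since $\pi$ has a positive limit there. After a translation, and a reflection if necessary, we may therefore assume that
\begin{equation}\label{eq norm}
\alpha=0,\qquad S(0)=0,\qquad s:=S(x)\le\tfrac12S(\beta)\le\infty.
\end{equation}
Let $J=\{z\in(0,\beta]\mid S(z)<\infty\}$, and for $c\ge0$ put
\[\Lambda(c)=\sup_{z\in J}\frac{(z^2-2cz)^+}{S(z)},\qquad\Phi(c)=c^2+s\Lambda(c).\]
Since $\pi(z)=s/S(z)$ for $z\ge x$, the ratio $z^2/S(z)$ is bounded on $J\cap[x,\infty)$, and $\Lambda(c)<\infty$ for $c>0$. The function $\Phi$ is strictly convex, lower semicontinuous and coercive, so it has a unique minimizer $c^*\ge0$. Define
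\[Z=\{z\in J\mid z^2-2c^*z=\Lambda(c^*)S(z)\}\]
and, if $c^*>0$,
\[z^*=2c^*+s\Lambda(c^*)/c^*.\]

\begin{theorem}\label{theo unkilled}
In this setting the following hold.
\begin{enumerate}[(A)]
\item $V(x)=\Phi(c^*)$. A stopping time $\tau$ is optimal if and only if
\[X_\tau\in\{0\}\cup Z\ \text{ a.s.},\qquad\E_x\{X_\tau\}=c^*,\qquad\E_x\{S(X_\tau)\}=s.\]
\item An optimal stopping time exists if and only if $c^*>0$ and $Z$ contains a point $z_2\ge z^*$. Then $Z$ also contains a point $z_1\le z^*$. An optimal rule is obtained by mixing $\tau_{(0,z_2)}$ with $\tau_{(0,z_1)}$ if $z_1\ge x$, and with $\tau_{(z_1,z_2)}$ if $z_1<x$.
\item Let $c^*>0$. Some mixture of times $\tau_{(0,z)}$, $z\ge x$, is optimal if and only if $Z$ meets both $[x,z^*]$ and $[z^*,\beta]$. Some exit time is optimal if and only if $z^*\in Z$, and then $\tau_{(0,z^*)}$ is optimal.
\end{enumerate}
\end{theorem}

Under the assumptions of \cite{GM}, the formula for $V(x)$ is implicit in the algorithm of \cite[Subsection 7.1]{GM}. What is added here is the removal of those assumptions and the equivalences.

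\section{Proof of Theorem \ref{theo main}}\label{sec proof}

\subsection{Preliminaries I --- exit times and one-sided hitting times}

We first show that one exit time can do the work of any lottery between two one-sided hitting times. This yields Theorem \ref{theo two}(B), which we need for the finiteness criterion.

\begin{lemma}\label{lemma balance}
Let $\alpha<y<x<z<\beta$ and $\theta\in(0,1)$. There are $a\in(\alpha,y]$ and $b\in[z,\beta)$ such that
\[H_b(x,a)\ge\theta\pi(y),\qquad H_a(x,b)\ge(1-\theta)\pi(z).\]
\end{lemma}

\begin{proof}
If $(a,b)=(y,z)$ does not work, we may assume by symmetry that $H_z(x,y)<\theta\pi(y)$. The map $b\mapsto H_b(x,y)$ is continuous and tends to $\pi(y)$ as $b\uparrow\beta$. Choose $b\in(z,\beta)$ with $H_b(x,y)=\theta\pi(y)$, and let $a=y$. A path from $b$ to $y$ passes through $x$, so $H(b,y)\le\pi(y)$. Therefore
\[\pi(y)=H_b(x,y)+H_y(x,b)H(b,y)\le\theta\pi(y)+H_y(x,b)\pi(y).\]
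Hence $H_y(x,b)\ge1-\theta\ge(1-\theta)\pi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo two}(B)]
The middle inequality is trivial.

1. Suppose that $\pi(z)\ell(z-c)\le k$ for all $z\in\I$. Then $\ell(\cdot-c)\le k(\psi+\varphi)$ by \eqref{eq psi}. Lemma \ref{lemma trunc} gives $\mu^1_{\tau\wedge\rho_n}(\ell(\cdot-c))\le2k$ for every $\tau\in\T$, and the bound passes to the weak limit. Thus $V_1^\ell\le2K^\ell$.

2. Let $0\le k<K^\ell(x)$. The sets $\{c\mid\pi(z)\ell(z-c)\le k\}$, $z\in\I$, are non-empty compact intervals with no common point. Hence two of them, belonging to some $y<z$, are disjoint. By continuity and coercivity,
\[\min_c\max\{\pi(y)\ell(y-c),\ \pi(z)\ell(z-c)\}>k.\]
For convex $f,g:\R\to\R$ the minimax theorem \cite{Sion} gives
\[\inf_c\max\{f(c),g(c)\}=\max_{\theta\in[0,1]}\inf_c\{\theta f(c)+(1-\theta)g(c)\}.\]
So for some $\theta$, necessarily in $(0,1)$,
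\begin{equation}\label{eq lottery}
D\big(\theta\pi(y)\delta_y+(1-\theta)\pi(z)\delta_z\big)>k.
\end{equation}
The quantity
\[D(p\delta_y+q\delta_z)=\min_{t\in[0,1]}\big\{p\,\ell(-t(z-y))+q\,\ell((1-t)(z-y))\big\}\]
is continuous and non-decreasing in $p$, $q$ and $z-y$. As $\pi\le1=\pi(x)$, inequality \eqref{eq lottery} survives when $y,z$ are replaced by $y\wedge x$ and $z\vee x$. By continuity we may then assume $y<x<z$. Take $a,b$ from Lemma \ref{lemma balance}. Since
\[\mu^1_{a,b}=H_b(x,a)\delta_a+H_a(x,b)\delta_b,\]
the same monotonicity gives $D(\mu^1_{a,b})>k$. Thus $K^\ell\le W^\ell_1$.
\end{proof}

\subsection{Preliminaries II --- three levels and return rules}

We use Richter's theorem \cite{Ric}: given finitely many functions that are integrable with respect to a finite measure, there is a finitely supported non-negative measure on the same space that gives them the same integrals.

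\begin{lemma}\label{lemma three}
Let $\alpha<a<x<b<\beta$, $\rho=\tau_{(a,b)}$ and $i\in\{1,2\}$. For every stopping time $\tau\le\rho$ there is a three-level mixture $\sigma$ with levels in $[a,b]$ such that $\Var(\mu^i_\sigma)\ge\Var(\mu^i_\tau)$.
\end{lemma}

\begin{proof}
1. On $[a,b]$ let $u=H_b(\cdot,a)$ and $v=H_a(\cdot,b)$. For $y<z$ we have $v(y)=H_a(y,z)v(z)<v(z)$, and similarly $u$ is strictly decreasing. So $u+v>0$, and $F=v/(u+v)$ is an increasing homeomorphism onto $[0,1]$. Let $\mathcal M$ be the set of finite measures $\mu$ on $[a,b]$ with
\[\mu(u)=u(x),\qquad\mu(v)=v(x).\]
By the strong Markov property, $\mu^1_\sigma\in\mathcal M$ for every $\sigma\le\rho$.

Multiplying $\mu$ by $(u+v)/(u(x)+v(x))$ and taking the image under $F$ identifies $\mathcal M$ affinely with the laws on $[0,1]$ that have mean $F(x)$. Hence an element of $\mathcal M$ carried by at most two points is either $\delta_x$ or the unique element carried by some $y<x<z$, which is $\mu^1_{y,z}$. If an element has exactly three support points $z_0<z_1<z_2$, then $z_0<x<z_2$. The elements carried by these points form a segment. One end of it is $\mu^1_{z_0,z_2}$. The other is $\mu^1_{z_0,z_1}$ if $z_1\ge x$, and $\mu^1_{z_1,z_2}$ if $z_1<x$. So every element of $\mathcal M$ carried by at most three points equals $\mu^1_\sigma$ for a three-level mixture $\sigma\le\rho$.

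2. For bounded Borel $g$ on $[a,b]$, let $R_1g=0$ and $R_2g(y)=\E_y\{g(X_\zeta);\zeta<\rho\}$. For $\sigma\le\rho$, the strong Markov property gives
$R_2g(x)=\E_x\{g(X_\zeta);\zeta<\sigma\}+\mu^1_\sigma(R_2g)$. Thus, for both values of $i$,
\begin{equation}\label{eq resolvent}
\mu^i_\sigma(g)=R_ig(x)+\mu^1_\sigma(g-R_ig).
\end{equation}

3. Let $c$ be the barycentre of $\mu^i_\tau$. For $j=1,2$ let $g_j(z)=(z-c)^j$ and $h_j=g_j-R_ig_j$. By Richter's theorem, a measure carried by some finite set gives $u,v,h_1,h_2$ the same integrals as $\mu^1_\tau$. The non-negative measures on this set that match the integrals of $u,v,h_1$ form a polytope, which is compact because $u+v>0$. The integral of $h_2$ is maximized at a vertex. There are three equality constraints, so a vertex has at most three atoms. By step 1 it equals $\mu^1_\sigma$ for a three-level mixture $\sigma$. By \eqref{eq resolvent}, $\mu^i_\sigma(g_1)=\mu^i_\tau(g_1)=0$, and hence
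\[\Var(\mu^i_\sigma)=\mu^i_\sigma(g_2)\ge\mu^i_\tau(g_2)=\Var(\mu^i_\tau).\qedhere\]
\end{proof}

\begin{lemma}\label{lemma return}
Let Assumption \ref{ass} hold. For every three-level mixture $\tau$ there is a return rule $\sigma$ with $\mu^i_\sigma=\mu^i_\tau$ for $i=1,2$.
\end{lemma}

\begin{proof}
By symmetry, let $\tau$ be as in Definition \ref{def rules}(A). We may assume $a<x$, $b_1<b_2$ and $p>0$, as otherwise $\tau$ is an exit time. For $d\in[b_1,b_2)$ let
\[E_d=\{\sigma_d<\tau_{(a,b_2)}\wedge\zeta\},\qquad h(d)=\p_x(E_d)=H_a(x,d)H_{b_2}(d,b_1).\]
Then $h$ is continuous and $h(b_1)>0$. The events $E_d$ decrease as $d\uparrow b_2$. On their intersection we have $\tau_d\uparrow\tau_{(a,b_2)}\le\zeta$, and the path returns to $b_1$ between each $\tau_d$ and $\tau_{(a,b_2)}$. Such a path has no limit at $\tau_{(a,b_2)}$, so the intersection is a null set. Hence $h(d)\to0$, and we can choose $d$ with $h(d)=p\,h(b_1)$.

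Outside $E_d$, the rules $\sigma_d$ and $\tau_{(a,b_2)}$ almost surely have the same outcome. Let $\nu^i$ be the analogue of $\mu^i_{a,b_2}$ for the starting point $b_1$. The strong Markov property at $\sigma_d$ gives
\[\mu^i_{\sigma_d}-\mu^i_{a,b_2}=h(d)(\delta_{b_1}-\nu^i).\]
This also holds with $b_1$ in place of $d$, and $\sigma_{b_1}=\tau_{(a,b_1)}$. Therefore $\mu^i_{\sigma_d}=p\mu^i_{a,b_1}+(1-p)\mu^i_{a,b_2}$.
\end{proof}

\subsection{Proving the theorem}

\begin{proof}[Proof of Theorem \ref{theo main}]
(A) Take $\ell(z)=z^2$. Since $\pi\le1$, the quantity $K^\ell(x)$ is finite exactly when $k:=\sup_zz^2\pi(z)$ is finite. So the first claim follows from Theorem \ref{theo two}(B).

Let $\kappa(dz)=\p_x(X_\zeta\in dz,\zeta<\infty)$. By \eqref{eq psi} and Lemma \ref{lemma trunc},
\[V_2(x)\le2k+\int z^2\kappa(dz).\]
Conversely, $V_2\ge V_1$ because $\mu^2_\tau\ge\mu^1_\tau$. Also $\mu^2_{\rho_n}$ dominates $\p_x(X_\zeta\in\cdot\,,\zeta<\rho_n)$, and these measures increase to $\kappa$. By \eqref{eq var}, $\Var(\kappa)\le V_2(x)$. So if $V_2(x)$ is finite, then $\kappa$ has a finite second moment.

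(B) Combine Lemmas \ref{lemma trunc} and \ref{lemma three}.

(C) Give $Q$ the topology of the extended real line, which makes it compact. By Subsection \ref{subsec hit} and Assumption \ref{ass}, the variable $Y_{a,b}$ and the indicator of $\{\tau_{(a,b)}\le\zeta\}$ converge almost surely along every convergent sequence in $Q$, to their values at the limit point. The measure $\mu^1_{a,b}$ is carried by $\{a,b\}\cap\R$, and it gives mass at most $\pi(z)$ to a point $z\in\I$. Let $r$ exceed the absolute values of the finite end points of $\I$. Then
\[\int_{|z|>r}z^2\mu^i_{a,b}(dz)\le2\sup_{z\in\I,\,|z|>r}z^2\pi(z)+\int_{|z|>r}z^2\kappa(dz),\]
where the last term is omitted for $i=1$ and an empty supremum is $0$. By Assumption \ref{ass} and part (A), the right side tends to $0$ as $r\to\infty$. By this uniform integrability, the moments of $\mu^i_{a,b}$ of orders $0,1,2$ are continuous on $Q$.

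The three-level mixtures are parametrized by a compact subset of $[0,1]\times Q^2$. On this set $\Var(\mu^i_\tau)$ is an infimum over $c$ of continuous functions. It is therefore upper semicontinuous and attains its maximum, which is $V_i(x)$ by part (B). Lemma \ref{lemma return} supplies the return rule.
\end{proof}

\section{Proofs of Theorems \ref{theo two} and \ref{theo unkilled}}\label{sec proof2}

\subsection{Proof of Theorem \ref{theo two}}

Part (B) is proved above, and it contains part (A) for $i=1$. Part (C) is proved in Subsection \ref{subsec sharp}. It remains to show that $V_2\le2W_2$. Now $\mu^2_{a,b}$ also has mass inside $(a,b)$, and we need a different argument.

\begin{lemma}\label{lemma mean}
Let $\alpha<a\le y\le b<\beta$. There are $b'\in[y,b]$ and $a'\in[a,y]$ such that
\begin{align*}
\E_y\{(y-Y_{a,b})^+\}&\le2\sqrt{\Var_y\{Y_{a,b'}\}},\\
\E_y\{(Y_{a,b}-y)^+\}&\le2\sqrt{\Var_y\{Y_{a',b}\}}.
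\end{align*}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality, and we may assume $a<y<b$. For $d\in(y,b]$ let
\[G_d=(y-Y_{a,d})^+,\qquad e(d)=\E_y\{G_d\},\qquad t(d)=H_a(y,d)<1.\]
Since $\p_y(G_d>0)\le1-t(d)$, the Cauchy--Schwarz inequality gives $e(d)^2\le(1-t(d))\E_y\{G_d^2\}$. As $G_d$ is a $1$-Lipschitz function of $Y_{a,d}$,
\begin{equation}\label{eq cs}
\Var_y\{Y_{a,d}\}\ge\Var_y\{G_d\}\ge\frac{t(d)}{1-t(d)}\,e(d)^2.
\end{equation}
If $t(b)\ge\frac12$, take $b'=b$. Otherwise choose $b'$ with $t(b')=\frac12$, which is possible because $t$ is continuous and $t(y+)=1$. We have $Y_{a,b}=Y_{a,b'}$ unless the process reaches $b'$ alive before $a$. In that case it must return to $y$ alive in order to end below $y$. The strong Markov property gives $e(b)\le e(b')+\frac12e(b)$. Thus $e(b)\le2e(b')$, and \eqref{eq cs} with $d=b'$ finishes the proof.
\end{proof}

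Write $W=W_2(x)$, which we may assume to be finite. By Theorem \ref{theo main}(B) and symmetry, it suffices to consider a mixture $\tau$ of $\tau_{(a,b_1)}$ and $\tau_{(a,b_2)}$ with $\alpha<a<x\le b_1\le b_2<\beta$. With $m_j=\E_x\{Y_{a,b_j}\}$,
\begin{align*}
\Var_x\{Y_\tau\}&=p\Var_x\{Y_{a,b_1}\}+(1-p)\Var_x\{Y_{a,b_2}\}+p(1-p)(m_1-m_2)^2\\
&\le W+\tfrac14(m_1-m_2)^2.
\end{align*}
So it is enough to show that $|m_1-m_2|\le2\sqrt W$.

The event $\{\tau_{b_1}<\tau_a\wedge\zeta\}$ has probability $q=H_a(x,b_1)$. On this event $Y_{a,b_1}=b_1\ge x$, and outside it $Y_{a,b_1}=Y_{a,b_2}$. The second inequality of Lemma \ref{lemma mean}, with $y=x$, therefore gives
\[m_2-m_1\le\E_x\{(Y_{a,b_2}-x)^+\}\le2\sqrt W.\]
The first inequality, with $y=b_1$, gives some $b'\in[b_1,b_2]$ with
\[m_1-m_2\le q\,\E_{b_1}\{(b_1-Y_{a,b_2})^+\}\le2q\sqrt{\Var_{b_1}\{Y_{a,b'}\}}.\]
By the strong Markov property, the law of $Y_{a,b'}$ under $\p_x$ dominates $q$ times its law under $\p_{b_1}$. Hence
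\[q\Var_{b_1}\{Y_{a,b'}\}\le\Var_x\{Y_{a,b'}\}\le W,\]
and $m_1-m_2\le2\sqrt{qW}\le2\sqrt W$.\qed

\subsection{Proof of Theorem \ref{theo unkilled}}

Write $c=c^*$ and $L=\Lambda(c^*)<\infty$.

\emph{1. The upper bound.} Every $X_\tau$ takes its values in $\{0\}\cup J$, where $(z-c)^2\le c^2+LS(z)$. Also $\E_x\{S(X_\tau)\}\le s$, since $S(X)$ is a non-negative local martingale, and equality holds if $S(\beta)<\infty$. So $X_\tau$ is square integrable, and
\begin{equation}\label{eq gap}
\begin{aligned}
\Phi(c)-\Var_x\{X_\tau\}={}&(\E_x\{X_\tau\}-c)^2+L\big(s-\E_x\{S(X_\tau)\}\big)\\
&+\E_x\{LS(X_\tau)-X_\tau^2+2cX_\tau\}.
\end{aligned}
\end{equation}
All three terms are non-negative. Hence $V(x)\le\Phi(c)$.

\emph{2. The case $c=0$.} Here $L>0$, and minimality gives $\Lambda(\varepsilon)\ge L-\varepsilon^2/s$. For small $\varepsilon>0$ choose $z_\varepsilon\in J$ with
\[(z_\varepsilon^2-2\varepsilon z_\varepsilon)/S(z_\varepsilon)\ge L-2\varepsilon^2/s.\]
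Since $z_\varepsilon^2/S(z_\varepsilon)\le L$, we get $z_\varepsilon/S(z_\varepsilon)\le\varepsilon/s$ and $z_\varepsilon^2/S(z_\varepsilon)\to L$ as $\varepsilon\to0$. So $z_\varepsilon\to\infty$, and $\tau_{(0,z_\varepsilon)}$ gives the variance
\[\frac{sz_\varepsilon^2}{S(z_\varepsilon)}-\Big(\frac{sz_\varepsilon}{S(z_\varepsilon)}\Big)^2\longrightarrow sL=\Phi(0).\]
Thus $V(x)=\Phi(0)>0$. By \eqref{eq gap}, an optimal $X_\tau$ would have mean $0$ and hence would vanish. So there is no optimal stopping time, and the theorem holds in this case. From now on $c>0$.

\emph{3. First order conditions.} We have $c\le\beta/2$, because $\Lambda$ vanishes on $[\beta/2,\infty)$. Let $\mathcal C$ be the closure in $\R^2$ of
\[\{(z/S(z),\,z^2/S(z))\mid z\in J,\ z\ge c\}.\]
It is compact. A point $(m,q)$ added by the closure arises as $z\to\beta$ with $S(\beta)=\infty$, and it has $m=0$.

For $c'\in(c/2,\beta/2)$ we have $\Lambda(c')=\max_{\mathcal C}(q-2c'm)>0$. If $(m',q')$ attains this maximum, then
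\[c'^2+s(q'-2c'm')=\Phi(c')\ge\Phi(c)\ge c^2+s(q'-2cm'),\]
so $(c'-c)(c'+c-2sm')\ge0$. Let $c'\uparrow c$. By compactness and the continuity of $\Lambda$ on $(0,\infty)$, there is $(m_1,q_1)\in\mathcal C$ with
\[q_1-2cm_1=L,\qquad sm_1\ge c.\]
As $m_1>0$, this point comes from some $z_1\in Z$.

Suppose that $c=\beta/2$. Then $L=0$ and $Z=\{\beta\}=\{z^*\}$, so $S(\beta)<\infty$. The inequality $sm_1\ge c$ and \eqref{eq norm} give $s=S(\beta)/2$. Thus $\tau_{(0,\beta)}$ has variance $\beta^2/4=\Phi(c)$, and all the claims follow from \eqref{eq gap}.

From now on $c<\beta/2$, so $L>0$. Letting $c'\downarrow c$ gives $(m_2,q_2)\in\mathcal C$ with
\[q_2-2cm_2=L,\qquad sm_2\le c.\]
Every $z\in Z$ satisfies $z>2c$ and $z/S(z)=L/(z-2c)$. Hence
\begin{equation}\label{eq sign}
sz/S(z)-c\quad\text{has the sign of}\quad z^*-z\qquad(z\in Z).
\end{equation}
In particular $z_1\le z^*$.

\emph{4. The lower bound.} Let $y_1\le y_2$ be in $J$ and let $\theta\in[0,1]$. Put the masses $\theta s/S(y_1)$ at $y_1$ and $(1-\theta)s/S(y_2)$ at $y_2$. Suppose that their sum is less than $1$, and put the remaining mass at $0$. Then $y_2>x$, and the resulting law $\nu$ satisfies $\nu(S)=s$. The laws on $\{0,y_1,y_2\}$ with this property form a segment, possibly degenerate. One end is the exit law of $(0,y_2)$. The other is the exit law of $(0,y_1)$ if $y_1\ge x$, and that of $(y_1,y_2)$ if $y_1<x$. So $\nu$ is attained by a mixture of these two exit times.

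Suppose first that $Z$ contains a point $y_2\ge z^*$. Let $y_1\le z^*$ be any point of $Z$, for instance $z_1$. By \eqref{eq sign} we can choose $\theta$ so that
\[\theta sy_1/S(y_1)+(1-\theta)sy_2/S(y_2)=c.\]
Since $y_1,y_2>2c$, the two masses add up to less than $\frac12$. For the corresponding mixture all the terms in \eqref{eq gap} vanish. It is therefore optimal, and $V(x)=\Phi(c)$.

Suppose next that there is no such $y_2$. Then $m_2=0$ by \eqref{eq sign}. Take $y_1=z_1$ and $\theta=c/(sm_1)$. Let $y_2\to\beta$ along a sequence for which $(y_2/S(y_2),y_2^2/S(y_2))\to(0,q_2)$. The sum of the two masses tends to $c/z_1<\frac12$, and the mean of $\nu$ tends to $c$. Its second moment tends to $s(\theta q_1+(1-\theta)q_2)=sL+2c^2$. Again $V(x)=\Phi(c)$.

Together with \eqref{eq gap}, this proves (A). It also proves sufficiency in (B) and (C); for the last claim of (C), take $y_1=y_2=z^*$.

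\emph{5. Necessity.} Let $\tau$ be optimal. Then $\E_x\{X_\tau\}=c>0$ and $\E_x\{X_\tau^2\}=2c^2+sL=cz^*$, so
\[\E_x\{X_\tau(X_\tau-z^*)\}=0.\]
Hence the law of $X_\tau$ charges both $Z\cap(0,z^*]$ and $Z\cap[z^*,\beta]$. This completes (B). A mixture of times $\tau_{(0,z)}$, $z\ge x$, puts no mass on $(0,x)$, which gives the first claim of (C). If $\tau$ is an exit time, then $X_\tau$ takes at most two values. One of them is $0$, because the mean is $c$ and $Z\subset(2c,\infty)$. The other must then be $z^*$, so $z^*\in Z$.\qed

\section{Special cases}\label{sec special}

\subsection{Recurrence without killing}
Here $\pi\equiv1$, so $K^\ell=(\beta-\alpha)^2/4$ for $\ell(z)=z^2$. No law on $\I$ has a larger variance. Theorem \ref{theo two}(B) thus gives $W=V=(\beta-\alpha)^2/4$, the value found in \cite[Subsection 6.1]{GM}. In particular, the inequality $K^\ell\le W^\ell_1$ is also sharp.

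\subsection{Reflecting boundaries}
Reflection is excluded both here and in \cite{GM}, and Theorem \ref{theo two} would be false with it. For Brownian motion reflected at $0$ and $1$, the exit time from $(a,b)\subset[0,1]$ gives the variance $(x-a)(b-x)\le x(1-x)$. The hitting time of a single point gives $0$. A fair mixture of $\tau_0$ and $\tau_1$ gives $\frac14$, so the ratio is unbounded as $x\to0$.

\section{Examples}\label{sec examples}

\subsection{Killed geometric Brownian motion}
Let $dX_t=\eta X_tdt+\sqrt2X_tdB_t$, where $B$ is a Brownian motion, and let $A_t=\lambda t$ with $\lambda>0$. Define $\gamma,\delta>0$ by
\[\lambda-\eta j-j(j-1)=(\gamma-j)(j+\delta),\qquad j\in\R.\]
Then $\psi(z)=(z/x)^\gamma$ and $\varphi(z)=(x/z)^\delta$. By Theorem \ref{theo main}(A), $V_1$ is finite exactly when $\gamma\ge2$, and $V_2$ exactly when $\gamma>2$. Let $\gamma>2$, so that both values are attained.

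It is asked in \cite[Subsection 6.3]{GM} whether a rule with one boundary can be optimal under killing. For $V_1$ it cannot be in this example, since $\mu^1_\tau$ is then a single atom. For $V_2$, at most one boundary is needed, as we now verify in the manner of \cite{Ped}.

Put $r_j=\lambda/((\gamma-j)(j+\delta))$, so that $\E_y\{X_\zeta^j\}=r_jy^j$ for $j=1,2$. As in \eqref{eq resolvent},
\begin{gather*}
\E_x\{(Y_\tau-c)^2\}=\E_x\{(X_\zeta-c)^2\}+\mu^1_\tau(G_c),\\
G_c(z)=(1-r_2)z^2-2c(1-r_1)z.
\end{gather*}
Since $\Var_x\{Y_\tau\}\le\E_x\{(Y_\tau-c)^2\}$, a rule is optimal if it maximizes $\mu^1_\tau(G_c)$ and has $\E_x\{Y_\tau\}=c$.

\begin{enumerate}[1.]
\item If $-1\le\eta\le0$, then $G_c\le0$ for $c=r_1x$. It is optimal never to stop.
\item If $\eta<-1$ and $c>0$, then $G_c/\psi$ has a positive maximum at $kc$, where $k=\frac{\eta(2+\delta)}{(\eta+1)(1+\delta)}>1$.
\item If $\eta>0$ and $c>0$, then $G_c/\varphi$ has a positive maximum at $kc$, where $k=\frac{\eta(\gamma-2)}{(\eta+1)(\gamma-1)}\in(0,1)$.
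\end{enumerate}
By the intermediate value theorem, the equation
\[r_1x+(1-r_1)z\pi(z)=z/k\]
has a root $z>x$ in case 2 and a root $z\in(0,x)$ in case 3. Its left side is $\E_x\{Y_{\tau_z}\}$. Lemma \ref{lemma trunc} and Fatou's lemma give $\mu^1_\tau(\psi)\le1$ and $\mu^1_\tau(\varphi)\le1$ for all $\tau$. Hence $\tau_z$ maximizes $\mu^1_\tau(G_c)$ for $c=z/k$, and it is optimal for $V_2$.

\subsection{A critical diffusion}
Let $A\equiv0$, $\I=(0,\infty)$ and $S(z)=z^4/(1+z^2)$. Then $z^2/S(z)\to1$ as $z\to\infty$, so the value is finite but Assumption \ref{ass} fails. With $w=1/z$,
\[\frac{z^2-2cz}{S(z)}=1-w(2cw^2-w+2c).\]
Thus $\Lambda(0)=\infty$ and $\Lambda(c)=1$ for $c\ge\frac14$. At $c=\frac14$ the supremum is attained only at $z=1$. For $0<c<\frac14$ the cubic has a unique maximizer on $w>0$, with a value above $1$. The corresponding point $z_c$ tends to $1$ as $c\uparrow\frac14$, and so $\Lambda'(c)=-2z_c/S(z_c)\to-4$. The one-sided derivatives of $\Phi$ at $\frac14$ are therefore $\frac12-4s$ and $\frac12$.

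If $s<\frac18$, then $c^*\in(0,\frac14)$, and $\Phi'(c^*)=0$ gives $z_{c^*}=z^*$ by \eqref{eq sign}. If $s\ge\frac18$, then $c^*=\frac14$, $Z=\{1\}$ and $z^*=\frac12+4s$. By Theorem \ref{theo unkilled}, an exit time is optimal when $S(x)\le\frac18$. When $S(x)>\frac18$, the value is $V(x)=S(x)+\frac1{16}$ and no stopping time attains it.

\subsection{Sharpness of the constant two}\label{subsec sharp}
Let $N\ge10$. Choose a smooth bijection $f$ of $[0,\infty)$ with $f'>0$ such that
\[f(1/N)=2,\qquad f(N-1)=2+1/N,\qquad f(N)=\sqrt N,\]
$f(v)^2\le v$ for $v\ge N$, and $f(v)^2/v\to0$ as $v\to\infty$. Let $X=f(B)$, where $B$ is a Brownian motion started at $1$ and absorbed at $0$, and let $A\equiv0$. Then $x=f(1)$, $S=f^{-1}$ and $z^2/S(z)\to0$ as $z\to\infty$. So $X$ belongs to Case (I) of \cite{GM}.

Consider the exit of $B$ from $(u,v)$, where $0\le u<1<v$. If $v\le N-1$, the stopped value of $X$ lies in $[0,2+1/N]$, and its variance is at most $(1+\frac1{2N})^2\le\frac N{N-1}$. If $v>N-1$, the upper boundary is reached with probability at most $1/v$, and the variance is at most $f(v)^2/v\le\frac N{N-1}$. Hence
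\[W(x)\le\frac N{N-1}.\]

The exits of $B$ from $(0,N)$ and from $(1/N,N)$ take place at $N$ with probabilities $1/N$ and $1/(N+1)$. As $N\to\infty$, the variances of the two stopped values of $X$ both tend to $1$, while their means tend to $0$ and $2$. The variance under the fair mixture of these two rules therefore tends to $1+\frac14\cdot2^2=2$. This proves Theorem \ref{theo two}(C).

\end{document}
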